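\documentclass[12pt]{amsart}

\numberwithin{equation}{section}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\def\cb{{\mathcal B}}
\def\cf{{\mathcal F}}
\def\ch{{\mathcal H}}
\def\ck{{\mathcal K}}
\def\cx{{\mathcal X}}
\def\ga{{\mathfrak A}}
\def\gb{{\mathfrak B}}
\def\bc{{\mathbb C}}
\def\be{{\mathbb E}}
\def\bm{{\mathbb M}}
\def\bn{{\mathbb N}}
\def\bq{{\mathbb Q}}
\def\bt{{\mathbb T}}
\def\bz{{\mathbb Z}}
\def\f{\varphi}
\def\om{\omega}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[The structure of spreadable processes]{On the Structure of Spreadable Quantum Stochastic Processes}
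\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a de Finetti theorem, together with its converse, for arbitrary quantum stochastic processes: a process is spreadable if and only if it is obtained by coupling a quantum environment to one universal i.i.d.\ sequence, which lives on a twisted tensor product. No faithfulness, traciality or commutation rule is assumed.
We further show that the moments of every spreadable process of length $n$ are within $O(1/n)$ of those of an infinite one, uniformly in the sample algebra, and that this order is optimal.
For tracial processes we then prove a sharp dichotomy. Either the Jones indices of consecutive local algebras grow at least linearly, or the process is governed by an intrinsic unitary solution of the Yang--Baxter equation, and is exchangeable exactly when that solution is involutive.
\end{abstract}

\maketitle

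\section{Introduction}

The theorems of de Finetti and Ryll-Nardzewski determine all sequences of real random variables which have the same distribution as each of their subsequences. Such a sequence, called spreadable, is exchangeable, is conditionally i.i.d., and can be written in distribution as
\begin{equation}\label{classical}
X_j=f(\alpha,\vartheta_j)\,,
\end{equation}
where $\alpha,\vartheta_0,\vartheta_1,\ldots$ are independent and uniform on $[0,1]$, see \cite{Kal}. The last statement is a parametrization: the noise $(\vartheta_j)$ is the same for all sequences, and every measurable $f$ is allowed. For exchangeable sequences of finite length $n$, the conclusion survives up to an error of order $1/n$, by the theorem of Diaconis and Freedman \cite{DF}.

In the non-commutative setting, K\"ostler \cite{K} proved that spreadability still implies conditional independence over the tail algebra. He also showed that the converse fails, and that spreadability no longer implies exchangeability. This line of work has recently been pursued by Del Vecchio and Rossi \cite{DR}. Explicit descriptions have been obtained in two ways. One is to strengthen the symmetry, which leads to freeness with amalgamation \cite{KS,Cu}. The other is to prescribe commutation rules, as for tensor products \cite{Sto}, the CAR algebra \cite{CF} and twisted tensor products \cite{ADR,FV}.

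Our starting point is the paper \cite{ADR} by Aiello, Del Vecchio and Rossi. They prove that the Ryll-Nardzewski theorem holds on permutation-invariant quotients of the free product which are spanned by ordered monomials, and that product states on twisted tensor products are counterexamples to it in general. Further examples come from representations of the braid group \cite{GK}, and spreadability has been recast in terms of semi-cosimplicial objects in \cite{EGK}. To our knowledge, however, no analogue of \eqref{classical} has been available, nor any other recipe producing all spreadable processes from unconstrained data.

Our main result, Theorem \ref{main}, provides one, and shows that the counterexamples of \cite{ADR} are universal. There is a single product state, on a single twisted tensor product of copies of $\bm_2(\bc)\otimes C(\bt)$, which plays the role of the noise $(\vartheta_j)$ for every spreadable process on every $C^*$-algebra. The variable $\alpha$ becomes a quantum environment, and $f$ becomes an arbitrary $*$-homomorphism. In concrete terms, each site carries a qubit, and the $j$-th random variable acts on the environment and on the $j$-th qubit. All it sees of the other sites is the number of excited qubits to its left. This counter is therefore the only source of failure of the Ryll-Nardzewski theorem. Theorem \ref{ladders} extracts from the construction a complete invariant of spreadable distributions and identifies the extreme ones.

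Since the data obey no relations, they can be manufactured from imperfect input. In Theorem \ref{finite} we use this to approximate any spreadable process of length $n$ by an infinite one. For words of length $k$ in $m$ variables the error is at most $2k^2(m+1)^4/n$, whatever the sample algebra, and the order $1/n$ cannot be improved. The finite quantum de Finetti theorem of \cite{CKMR}, by comparison, concerns exchangeable states on tensor products and gives a trace-norm bound depending on the local dimension. For classical finite spreadable arrays, see \cite{DTV}.

The state of our noise is not faithful, so for a tracial process it is natural to ask for a twisted product structure inside the von Neumann algebra of the process. Theorem \ref{YB} says that one exists unless the process grows fast. If the indices $D_n$ of consecutive local algebras satisfy $\liminf D_n/n=0$, then the joint distribution is determined by one inclusion $N\subset B$ and one unitary solution $R$ of the Yang--Baxter equation, both built from the process. Exchangeability is then equivalent to $R^2=1$. The threshold is sharp, as shown by the infinite symmetric group. As a consequence we get a Ryll-Nardzewski theorem for factors with no commutation hypothesis, valid below the index $(3+\sqrt5)/2$, Corollary \ref{golden}.

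Several ingredients come from earlier work. The averaging argument in Lemma \ref{squares} is of the kind used in \cite{K}. The orthogonal decomposition it yields is known at the level of Hilbert spaces, from Tsankov's classification of the unitary representations of ${\rm Aut}(\bq,<)$ \cite{Ts}; see also \cite{EGK2}. Our invariant is an ordered, non-Gaussian relative of the data by which Gu\c{t}\u{a} and Maassen \cite{GM} describe generalized Brownian motions, and tensor models for particular notions of independence go back to Lenczewski \cite{Le}. The proof of Theorem \ref{finite} combines the Hoeffding decomposition \cite{ES} with a swap borrowed from Zhandry's compressed oracles \cite{Zh}. That consistent exchange rules satisfy the Yang--Baxter equation is a classical principle, see \cite{Maj}; the point of Theorem \ref{YB} is that slow growth forces such rules to exist.

The definitions and standard facts we use are collected in the next section.

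\section{Preliminaries}

\subsection{Quantum stochastic processes}
Throughout, $\ga$ is a unital $C^*$-algebra, representations are unital, and $0\in\bn$. We write $[n]=\{1,\ldots,n\}$, and $F\cup j$ for $F\cup\{j\}$. For subsets of an ordered set, $A<A'$ means that every element of $A$ precedes every element of $A'$.

A quantum stochastic process indexed by a totally ordered set $I$ is a quadruple $(\ga,\ch,\{\iota_j\}_{j\in I},\xi)$, where the $\iota_j$ are representations of $\ga$ on $\ch$ and $\xi$ is a unit vector. Its distribution is the state $\f$ on the free product $\ast_I\ga$ given by
\begin{equation}\label{moments}
\f(i_{j_1}(a_1)\cdots i_{j_k}(a_k))=\langle\iota_{j_1}(a_1)\cdots\iota_{j_k}(a_k)\xi,\xi\rangle\,,
\end{equation}
where $i_j$ is the $j$-th embedding. We do not require $\xi$ to be cyclic. For $S\subset I$, we denote by $\ch_S$ the cyclic subspace generated from $\xi$ by the $\iota_j(\ga)$ with $j\in S$.

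\subsection{Spreadability and exchangeability}\label{extension}
A process is spreadable if \eqref{moments} depends on $(j_1,\ldots,j_k)$ only through the signs of the differences between its entries. It is exchangeable if \eqref{moments} is invariant under all permutations of $I$. For $I=\bn$ these are the usual notions. If the process is spreadable, every increasing bijection $S\to S'$ induces a unitary $\ch_S\to\ch_{S'}$, which fixes $\xi$ and intertwines the corresponding representations.

A spreadable state on $\ast_\bn\ga$ extends uniquely to a spreadable state on $\ast_\bq\ga$: each finite set of rationals is moved into $\bn$ by an increasing map, and the result does not depend on that map. The GNS representation of the extension will be called the \emph{rational realization} of the process. On its Hilbert space, the group $\Gamma={\rm Aut}(\bq,<)$ acts by unitaries with
$$U_g\xi=\xi\,,\qquad U_g\iota_j(a)U_g^*=\iota_{g(j)}(a)\,.$$
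For a finite set $F\subset\bq$, let $\Gamma_F$ be its pointwise stabilizer, $\ch^F$ the space of $\Gamma_F$-invariant vectors, and $P_F$ the projection onto $\ch^F$. Note that $\ch_F\subset\ch^F$, and that $P_F$ commutes with $\iota_j(\ga)$ for $j\in F$.

We use two standard facts. By the Alaoglu--Birkhoff theorem, $P_F\zeta$ lies in the closed convex hull of the $\Gamma_F$-orbit of $\zeta$. Moreover, an invariant state is extreme among invariant states if and only if only scalars commute with all the $\iota_j(a)$ and $U_g$, see \cite[Section 3.1]{Sa}.

\subsection{Twisted tensor products}
Let a compact abelian group $G$ act on a unital $C^*$-algebra $\gb$, let $\partial a\in\widehat G$ be the degree of a homogeneous element $a$, and let $v$ be a bicharacter of $\widehat G$. The twisted tensor product $\bigotimes_v^\bn\gb$ is the quotient of $\ast_\bn\gb$ by the relations
\begin{equation}\label{twist}
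i_j(a)i_k(b)=v(\partial a,\partial b)\,i_k(b)i_j(a)\,,\qquad j<k\,.
\end{equation}
A state on it is the product state $\times\om$ if it takes the value $\om(a_1)\cdots\om(a_k)$ on $i_{j_1}(a_1)\cdots i_{j_k}(a_k)$ whenever $j_1<\ldots<j_k$. The states $\om$ for which $\times\om$ exists are characterized in \cite{ADR}; they need not be $G$-invariant.

\subsection{Modules over tracial von Neumann algebras}\label{dimension}
Let $(P,\tr)$ be a von Neumann algebra with a faithful normal tracial state. A right Hilbert $P$-module has the form $Y=p(\ell^2(S)\otimes L^2(P))$, and its dimension is $\dim_PY=({\rm Tr}\otimes\tr)(p)$. Dimension is additive, continuous along increasing unions, and unchanged by induction to a larger tracial algebra \cite{Lu}. If $T:L^2(P)\to Y$ is a bounded module map, then
\begin{equation}\label{dimbound}
\|T1\|^2=\tr(T^*T)=({\rm Tr}\otimes\tr)(TT^*)\leq\|T\|^2\dim_PY\,.
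\end{equation}
For a tracial inclusion $P\subset Q$ and a left $P$-module $Y$, the relative tensor product $L^2(Q)\otimes_PY$ has inner product $\langle x\otimes y,x'\otimes y'\rangle=\langle E_P(x'^*x)y,y'\rangle$, for $x,x'\in Q$.

\section{Non-commutative de Finetti theorem}

\subsection{A universal twisted product}
Let $\cf$ be the Hilbert space with orthonormal basis $\{e_F\}$ indexed by the finite subsets of $\bn$. We think of $F$ as the set of excited qubits, and for $j\notin F$ we put
$$r(F,j)=|\{i\in F:i<j\}|\,.$$
For fixed $j$, the space $\cf$ is the orthogonal sum of the planes $\bc e_F\oplus\bc e_{F\cup j}$ with $j\notin F$. We identify each of them with $\bc^2=\bc e_0\oplus\bc e_1$. Let $\cb=\ell^\infty(\bn,\bm_2(\bc))$. Define a normal representation $\kappa_j$ of $\cb$ on $\cf$ by letting $\kappa_j(b)$ act on the plane labelled by $F$ as the matrix $b(r(F,j))$.

Fix $q\in\bt$ which is not a root of unity. We grade $\gb=\bm_2(\bc)\otimes C(\bt)$ by $\bt^2$, giving $e_{st}\otimes z^l$ the degree $(s-t,l)\in\bz^2$, where $s,t\in\{0,1\}$. Evaluation at the points $q^r$, $r\in\bn$, embeds $\gb$ into $\cb$ as a weakly dense subalgebra. Set
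$$v((d,l),(d',l'))=q^{-dl'}\,,\qquad \om(b)=\langle b(0)e_0,e_0\rangle\,.$$

\begin{prop}\label{noise}
The distribution of $(\gb,\cf,\{\kappa_j\}_{j\in\bn},e_\emptyset)$ factorizes through $\bigotimes_v^\bn\gb$, where it is the product state $\times\om$.
\end{prop}

\begin{proof}
Let $j<k$, and let $a,b$ have degrees $(d,l)$ and $(d',l')$. The operator $\kappa_j(a)$ changes the number of excited qubits to the left of $k$ by $d$, whereas $\kappa_k(b)$ does not affect the qubits to the left of $j$. Hence $\kappa_k(b)\kappa_j(a)=q^{dl'}\kappa_j(a)\kappa_k(b)$, which is \eqref{twist}. When a monomial with increasing indices is applied to $e_\emptyset$, the factors act from right to left, so each of them finds the counter at $0$. The expectation is therefore the product of the values of $\om$.
\end{proof}

This one i.i.d.\ sequence generates all spreadable processes.

\begin{thm}\label{main}
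For a quantum stochastic process indexed by $\bn$, with arbitrary sample algebra $\ga$, the following are equivalent:
\begin{itemize}
\item[(i)] the process is spreadable;
\item[(ii)] there are a Hilbert space $\ck$, a unit vector $\eta\in\ck$ and a unital $*$-homomorphism $f:\ga\to B(\ck)\,\overline\otimes\,\cb$ such that the process has the same distribution as
$$\big(\ga,\ \ck\otimes\cf,\ \{({\rm id}\otimes\kappa_j)\circ f\}_{j\in\bn},\ \eta\otimes e_\emptyset\big)\,.$$
\end{itemize}
\end{thm}

\begin{rem}
A homomorphism $f$ as in (ii) is simply a sequence $(f_r)_{r\in\bn}$ of representations of $\ga$ on $\ck\otimes\bc^2$, with no relation among them. If $f_r$ does not depend on $r$, then permuting the qubits shows that the process is exchangeable. The environment $\ck$ is in general larger than the space $\ch^\emptyset$ of invariant vectors.
\end{rem}

We will deduce the theorem from a finer statement, which includes uniqueness.

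\subsection{A complete invariant}

\begin{defin}
A \emph{ladder} over $\ga$ consists of Hilbert spaces $H_n$, $n\in\bn$, a unit vector $\eta\in H_0$, and arbitrary representations
$$\pi_{n,r}:\ga\to B(H_n\oplus H_{n+1})\,,\qquad 0\leq r\leq n\,.$$
A subladder is a family of closed subspaces $H_n'\subset H_n$, with $\eta\in H_0'$, such that $H_n'\oplus H_{n+1}'$ is invariant under $\pi_{n,r}$ for all $n,r$. The ladder is \emph{minimal} if it has no proper subladder. It is \emph{irreducible} if every bounded family $T_n\in B(H_n)$, with $T_n\oplus T_{n+1}$ commuting with $\pi_{n,r}(\ga)$ for all $n,r$, is a multiple of the identity.
\end{defin}

A ladder defines a process indexed by any totally ordered set $I$. Its Hilbert space is $\bigoplus_FH_{|F|}$, with $F$ running over the finite subsets of $I$, and its vector is $\eta$, placed in the summand $F=\emptyset$. For $j\notin F$, the operator $\iota_j(a)$ acts on the two summands labelled by $F$ and $F\cup j$ as $\pi_{|F|,r(F,j)}(a)$. An increasing map of index sets induces an isometry which relabels the summands, fixes $\eta$ and intertwines the corresponding variables. Thus the process is spreadable.

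\begin{thm}\label{ladders}
This construction is a bijection between the unitary equivalence classes of minimal ladders over $\ga$ and the spreadable states on $\ast_\bn\ga$. A spreadable state is extreme if and only if its minimal ladder is irreducible.
\end{thm}

The proof rests on the following property of the rational realization.

\begin{lem}\label{squares}
For all finite $F,F'\subset\bq$, one has $P_{F'}P_F=P_{F\cap F'}$.
\end{lem}

\begin{proof}
Let $j\notin F$ and $\zeta\in\ch^{F\cup j}$, and let $J$ be the open interval cut out by $F$ which contains $j$. For $t\in J$, put $y_t=U_g\zeta$, where $g\in\Gamma_F$ and $g(j)=t$. This does not depend on the choice of $g$. As $\Gamma_F$ is transitive on increasing pairs in $J$, Lemma \ref{average} applies to the family $(y_t)$.

Write $\bar y_A$ for the average over a set $A\subset J$ with $h$ elements. Any two such sets lie to the left of a third one, so $\|\bar y_A-\bar y_{A'}\|\leq4\|\zeta\|/\sqrt h$. Now $U_g\bar y_A=\bar y_{g(A)}$ for $g\in\Gamma_F$, and $P_F\bar y_A=P_F\zeta$. The Alaoglu--Birkhoff theorem gives
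$$\|\bar y_A-P_F\zeta\|\leq4\|\zeta\|/\sqrt h\,.$$
If $F''\supset F$ is finite and $j\notin F''$, the same estimate holds with $F''$ in place of $F$, for the same vectors $y_t$, provided $A$ lies in the interval cut out by $F''$ around $j$. Letting $h\to\infty$, we obtain
\begin{equation}\label{onepoint}
P_{F''}P_{F\cup j}=P_F\,.
\end{equation}

Now let $F,F'$ be arbitrary. If $F\subset F'$ there is nothing to prove. Otherwise, choose $j\in F\setminus F'$ and put $F''=(F\cup F')\setminus\{j\}$. By \eqref{onepoint},
$$P_{F'}P_F=P_{F'}P_{F''}P_F=P_{F'}P_{F\setminus\{j\}}\,,$$
and we conclude by induction on $|F\setminus F'|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladders}]
Take a spreadable state, in its rational realization, and set
$$P_F^\circ=P_F\prod_{i\in F}(1-P_{F\setminus\{i\}})\,.$$
By Lemma \ref{squares}, these projections are mutually orthogonal and $P_F=\sum_{G\subset F}P_G^\circ$. Their total sum is $1$, since the spaces $\ch_F$ have dense union. For $j\notin F$ we have
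$$P_F^\circ+P_{F\cup j}^\circ=P_{F\cup j}\prod_{i\in F}\big(1-P_{(F\cup j)\setminus\{i\}}\big)\,.$$
Every set on the right-hand side contains $j$. Hence $P_F^\circ+P^\circ_{F\cup j}$ commutes with $\iota_j(\ga)$.

Put $H_n=P^\circ_{[n]}\ch$ and $\eta=\xi$. If $|F|=n$, all $g\in\Gamma$ with $g([n])=F$ induce the same unitary $V_F:H_n\to P_F^\circ\ch$, and $U_gV_F=V_{g(F)}$ for every $g\in\Gamma$. Define
$$\pi_{n,r}(a)=(V_F\oplus V_{F\cup j})^*\,\iota_j(a)\,(V_F\oplus V_{F\cup j})\,,\qquad |F|=n\,,\ r(F,j)=r\,.$$
The pairs $(F,j)$ with given $n$ and $r$ form one $\Gamma$-orbit, so this is well defined. The unitary $\bigoplus_FV_F$ identifies the rational realization with the process of this ladder.

Conversely, consider the process indexed by $\bq$ of an arbitrary ladder. The group $\Gamma$ acts by permuting the summands. A finite set $G\not\subset F$ has an infinite $\Gamma_F$-orbit, so the $\Gamma_F$-invariant vectors are those supported on the subsets of $F$. Therefore $P_F^\circ$ is the projection onto the summand labelled by $F$.

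The cyclic subspace of $\eta$ is $\Gamma$-invariant. It thus reduces every $P_F^\circ$, and has the form $\bigoplus_FH'_{|F|}$ for a subladder. Every subladder, in turn, gives an invariant subspace containing $\eta$. It follows that the ladder is minimal if and only if $\eta$ is cyclic. In that case the process is the rational realization of its distribution, and the first part of the proof returns the ladder we started from. This proves bijectivity.

Finally, the operators commuting with $\Gamma$ are those of the form $\bigoplus_FT_{|F|}$. Such an operator commutes with the process exactly when each $T_n\oplus T_{n+1}$ commutes with all $\pi_{n,r}(\ga)$. The last assertion follows from Subsection \ref{extension}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (ii). For an increasing map $g:\bn\to\bn$, the isometry $T_ge_F=e_{g(F)}$ fixes $e_\emptyset$ and satisfies $T_g\kappa_j(b)=\kappa_{g(j)}(b)T_g$. Hence $1\otimes T_g$ intertwines the $j$-th variable with the $g(j)$-th one, and the process is spreadable.

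Assume (i), and take a ladder for the process. Tensoring all the $H_n$ with one sufficiently large Hilbert space does not change the distribution, so we may suppose that $H_0$ carries a representation $\rho$ of $\ga$. With $\ck=\bigoplus_nH_n$, we have
$$\ck\otimes\bc^2=(H_0\otimes e_1)\oplus\bigoplus_{n\in\bn}\big((H_n\otimes e_0)\oplus(H_{n+1}\otimes e_1)\big)\,.$$
Let $f_r$ act as $\rho$ on the first summand and as $\pi_{n,\min(r,n)}$ on the summand labelled by $n$. The subspace $\bigoplus_FH_{|F|}\otimes e_F$ of $\ck\otimes\cf$ contains $\eta\otimes e_\emptyset$ and is invariant under each $({\rm id}\otimes\kappa_j)\circ f$. On it, these representations are those of the ladder process.
\end{proof}

\subsection{Examples}
Let $(\pi,\ch_\om,\xi_\om)$ be the GNS triple of a state $\om$ on $\ga$. Put $H=\ch_\om\ominus\bc\xi_\om$ and $H_n=H^{\otimes n}$. For each $r\leq n$ we can identify
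$$H_n\oplus H_{n+1}=H^{\otimes r}\otimes\ch_\om\otimes H^{\otimes(n-r)}\,.$$
If $\pi_{n,r}$ is $\pi$ acting on the middle factor, we get the usual product state. If $\ga$ is graded and $\om$ is invariant, we get the twisted product state by inserting the phases $\overline{v(\chi,\partial a)}$, where $\chi$ is the total degree of the first $r$ factors. If $\ga$ has a character, we may use it in place of $\pi$ whenever $n>0$, or whenever $r<n$. This gives Boolean and monotone independence, respectively.

\begin{rem}
In \cite{ADR} a unitary representation of Thompson's group $F$ is attached to every spreadable process, by extending the process to the dyadic rationals. By Theorem \ref{ladders}, it is the direct sum over $n$ of $\dim H_n$ copies of the permutation representation on $n$-element sets of dyadic rationals.
\end{rem}

\section{De Finetti's theorem for processes of finite length}

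For a finite index set there is no exact analogue of Lemma \ref{squares}. Nevertheless, a finite process gives rise to a ladder which almost reproduces it.

\begin{thm}\label{finite}
Let $\f$ be the distribution of a spreadable process indexed by $\{0,\ldots,n-1\}$, and let $m\geq1$. There is a spreadable process indexed by $\bn$, with the same sample algebra, whose distribution $\psi$ satisfies
$$|\f(w)-\psi(w)|\leq\frac{2k^2(m+1)^4}{n}$$
for every word $w=i_{j_1}(a_1)\cdots i_{j_k}(a_k)$ with $\|a_t\|\leq1$, $j_t<n$, and at most $m$ distinct indices.
\end{thm}

\begin{rem}
The order $1/n$ is optimal. Draw without replacement from an urn containing $n/2$ copies of each of $\pm1$. The outcomes $x_j$ satisfy $\f(x_0x_1)=-1/(n-1)$. For an infinite spreadable process, Lemma \ref{squares} gives instead $\psi(x_0x_1)=\|P_\emptyset x_0\xi\|^2\geq0$. We do not claim that the dependence on $k$ and $m$ is optimal. Also, $\psi$ need not inherit traciality or commutation rules from $\f$.
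\end{rem}

If $n<4(m+1)^2$, the bound exceeds $2$ and any spreadable $\psi$ will do. We therefore assume $n\geq4(m+1)^2$, and set $h=\lfloor n/(m+1)^2\rfloor$ and
\begin{equation}\label{epsilon}
\eps^2=\frac{(m+1)^2}{2(h-1)}\leq\frac{(m+1)^4}{n}\,.
\end{equation}

Divide the first $(m+1)^2h$ indices into intervals $C_{i,l}$ of length $h$, where $0\leq i,l\leq m$, arranged in lexicographic order. Put $B_i=\bigcup_lC_{i,l}$ and $C_i=C_{i,0}$. For $F\subset[m]$, let $Q_F$ be the projection onto $\ch_S$, where $S=B_0\cup\bigcup_{i\in F}B_i$. It commutes with $\iota_s(\ga)$ for all $s\in S$.

We now choose one index at random in each $C_i$. Let
$$\widehat\ch=L^2(C_1\times\cdots\times C_m;\ch)\,,$$
with the uniform probability measure, and let operators on $\ch$ act on it pointwise. Denote by $\hat\iota_j(a)$ the multiplication by $\iota_{s_j}(a)$, and regard $\xi$ as a constant function. By spreadability, $(\hat\iota_1,\ldots,\hat\iota_m)$ has the same distribution as $(\iota_1,\ldots,\iota_m)$. A \emph{word vector} is a vector $\hat\iota_{j_1}(a_1)\cdots\hat\iota_{j_k}(a_k)\xi$ with $k\geq0$ and $\|a_t\|\leq1$.

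Let $\be_i$ be the average over $s_i$, which commutes with $\hat\iota_j(\ga)$ for $j\neq i$. The Hoeffding components
$$\zeta_F=\prod_{i\in F}(1-\be_i)\prod_{i\in[m]\setminus F}\be_i\,\zeta$$
of $\zeta\in\widehat\ch$ satisfy $\sum_F\|\zeta_F\|^2=\|\zeta\|^2$. The first lemma says that $\zeta_F$ hardly needs the blocks outside $F\cup\{0\}$.

\begin{lem}\label{move}
Every word vector satisfies $\sum_{F\subset[m]}\|(1-Q_F)\zeta_F\|^2\leq\eps^2$.
\end{lem}

\begin{proof}
The formula defining $\zeta(s_1,\ldots,s_m)$ makes sense for all indices $s_1<\ldots<s_m$. Suppose $A_1<\ldots<A_m$ and $s_l,s_l'\in A_l$ for every $l$. By spreadability,
\begin{equation}\label{signs}
\langle\zeta(s),\zeta(s')\rangle\ \text{ depends only on the signs of the differences } s_l-s_l'\,.
\end{equation}

Fix $F$. For $i\in[m]\setminus F$, let $i^*$ be the largest element of $F\cup\{0\}$ below $i$, and put $C_i'=C_{i^*,i}$. In the definition of $\zeta_F$, replace the average over $C_i$ by the average over $C_i'$. Do this for one $i\notin F$ at a time, in increasing order. At the step $i$, both $C_i'$ and $C_i$ lie between the sets then in use for $i-1$ and $i+1$, and $C_i'<C_i$. After the last step, we have a function with values in the range of $Q_F$.

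To estimate the step $i$, freeze the $i$-th index at $s\in C_i'\cup C_i$ instead of averaging over it, and call $y_s$ the resulting element of $\widehat\ch$. By \eqref{signs}, $\|y_s\|^2=\nu$ and $\langle y_s,y_{s'}\rangle=c$ for $s<s'$, where the constants $\nu,c$ are not affected by the earlier replacements. Lemma \ref{average} shows that this step changes the vector by an amount whose squared norm is
$$\frac2h(\nu-\re c)=\frac{2}{h-1}\|\zeta_{F\cup i}\|^2\,.$$
Hence, by the Cauchy--Schwarz inequality,
$$\|(1-Q_F)\zeta_F\|^2\leq\frac{2(m-|F|)}{h-1}\sum_{i\in[m]\setminus F}\|\zeta_{F\cup i}\|^2\,.$$
On summing over $F$, the term $\|\zeta_G\|^2$ receives the coefficient
$$\frac{2|G|(m+1-|G|)}{h-1}\leq\eps^2\,.$$
Since $\|\zeta\|\leq1$, the proof is complete.
\end{proof}

We can now build the ladder. Let $\cx_F\subset\widehat\ch$ be the space of functions which depend only on $(s_i)_{i\in F}$ and take values in the range of $Q_F$. It increases with $F$, and is invariant under $\iota_0$ and under $\hat\iota_j$ for $j\in F$. For $j\in[m]\setminus F$, write
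$$\cx_F\oplus\cx_{F\cup j}=\cx_F\oplus\cx_F\oplus(\cx_{F\cup j}\ominus\cx_F)\,,$$
and let $W$ be the self-adjoint unitary exchanging the two copies of $\cx_F$. Consider the representation
\begin{equation}\label{rung}
a\mapsto W\big(\iota_0(a)\oplus\hat\iota_j(a)\big)W\qquad\text{on }\cx_F\oplus\cx_{F\cup j}\,.
\end{equation}

The increasing bijection $F\to[l]$, where $l=|F|$, moves blocks onto blocks and leaves $B_0$ in place. It thus induces a unitary from $\cx_F$ onto $H_l:=\cx_{[l]}$. These unitaries intertwine $\iota_0$ and the corresponding $\hat\iota_j$, and are compatible with passing to subsets. Consequently, \eqref{rung} becomes a representation $\pi_{l,r}$ on $H_l\oplus H_{l+1}$ which depends only on $l=|F|<m$ and $r=r(F,j)$. We complete the ladder by setting $\eta=\xi$, $H_l=H_m$ for $l>m$, and $\pi_{l,r}=\iota_0\oplus\iota_0$ for $l\geq m$.

Let $(\iota_j')$ be the process of this ladder, and $\psi$ its distribution. The variables $\iota_1',\ldots,\iota_m'$ act on $\bigoplus_{F\subset[m]}\cx_F$ through \eqref{rung}. We compare them with the $\hat\iota_j$ by means of the map
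$$\Phi:\widehat\ch\to\bigoplus_{F\subset[m]}\cx_F\,,\qquad\Phi\zeta=(Q_F\zeta_F)_F\,.$$
Note that $\Phi\xi=\eta$ and $\langle\Phi\zeta,\Phi\xi\rangle=\langle\zeta,\xi\rangle$.

\begin{lem}\label{intertwine}
Let $j\in[m]$ and $\|a\|\leq1$, and put $\Delta=\iota_j'(a)\Phi-\Phi\hat\iota_j(a)$. For all word vectors $\zeta,\zeta'$,
$$\|\Delta\zeta\|\leq2\eps\,,\qquad|\langle\Delta\zeta,\Phi\zeta'\rangle|\leq2\eps^2\,.$$
\end{lem}

\begin{proof}
All direct sums in this proof run over $F\subset[m]\setminus\{j\}$. Write $x$ for $\hat\iota_j(a)$, acting on $\widehat\ch$ or on $\bigoplus_F\cx_{F\cup j}$. Define
$$Z\zeta=\big(Q_{F\cup j}(\zeta_F+\zeta_{F\cup j})\big)_F\,,\qquad \Pi=\bigoplus_F\be_j(1-Q_F)\,.$$
The map $\zeta\mapsto\zeta_F+\zeta_{F\cup j}$ involves only the $\be_i$ with $i\neq j$, so $Zx=xZ$ and $Zx^*=x^*Z$. The operator $\Pi$ is an orthogonal projection on $\bigoplus_F\cx_{F\cup j}$, and
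$$\Pi Z\zeta=\big((Q_{F\cup j}-Q_F)\zeta_F\big)_F\,.$$
By Lemma \ref{move}, $\|\Pi Z\zeta\|\leq\eps$ for every word vector.

The function $Q_{F\cup j}\zeta_{F\cup j}$ has mean zero in $s_j$, and so is orthogonal to $\cx_F$. Letting $W$ act on all pairs of summands at once, we obtain
$$W\Phi\zeta=\big(0,(1-\Pi)Z\zeta\big)\,,\qquad W\Delta\zeta=\big(0,\Pi Zx\zeta-x\Pi Z\zeta\big)\,.$$
The first estimate follows, because $x\zeta$ is a word vector too. For the second, we compute
\begin{align*}
\langle\Delta\zeta,\Phi\zeta'\rangle&=-\langle x\Pi Z\zeta,(1-\Pi)Z\zeta'\rangle\\
&=\langle x\Pi Z\zeta,\Pi Z\zeta'\rangle-\langle\Pi Z\zeta,\Pi Zx^*\zeta'\rangle\,.
\end{align*}
Each of the last two terms has modulus at most $\eps^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Both $\f$ and $\psi$ are spreadable, so we may suppose that the indices of $w$ lie in $[m]$. Put $x_t=\hat\iota_{j_t}(a_t)$ and $x_t'=\iota_{j_t}'(a_t)$. Telescoping gives
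\begin{align*}
\psi(w)-\f(w)&=\langle(x_1'\cdots x_k'\Phi-\Phi x_1\cdots x_k)\xi,\Phi\xi\rangle\\
&=\sum_{t=1}^k\big\langle(x_t'\Phi-\Phi x_t)x_{t+1}\cdots x_k\xi,\ (x_1'\cdots x_{t-1}')^*\Phi\xi\big\rangle\,.
\end{align*}
By the first estimate of Lemma \ref{intertwine}, used $t-1$ times, the vector $(x_1'\cdots x_{t-1}')^*\Phi\xi$ is within $2(t-1)\eps$ of $\Phi(x_1\cdots x_{t-1})^*\xi$. Using both estimates, we see that the $t$-th term has modulus at most $2\eps^2+4(t-1)\eps^2$. These bounds add up to $2k^2\eps^2$, and \eqref{epsilon} finishes the proof.
\end{proof}

\section{Tracial processes and the Yang--Baxter equation}

\subsection{A dichotomy}
In this section the distribution is a spreadable trace. Let $M$ be the von Neumann algebra generated by the rational realization. Then $\xi$ defines a faithful normal trace $\tr$, and $\ch=L^2(M)$. The group $\Gamma$ acts on $M$ by trace-preserving automorphisms $\alpha_g$.

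For finite $F\subset\bq$, we call the fixed-point algebra $M_F$ of $\Gamma_F$ the \emph{local algebra} of $F$. It contains $\iota_j(\ga)$ for $j\in F$, and $L^2(M_F)=\ch^F$. For arbitrary $S\subset\bq$, let $M_S$ be generated by the $M_F$ with $F\subset S$ finite, and let $E_S$ be the trace-preserving expectation onto it. Passing to limits in Lemma \ref{squares}, we get
\begin{equation}\label{commsq}
E_SE_{S'}=E_{S\cap S'}\,.
\end{equation}
We measure the growth of the process by the indices
$$D_n=\dim_{M_{[n]}}L^2(M_{[n+1]})\in[1,\infty]\,.$$

Put $L=\bq\cap(-\infty,-1)$, $N=M_L$, $B=M_{L\cup0}$ and $X=L^2(B)$. For $j\in\bn$, all $g\in\Gamma$ which fix $L$ pointwise and send $0$ to $j$ induce the same isomorphism $\beta_j:B\to M_{L\cup j}$. It fixes $N$, and $\iota_j=\beta_j\circ\iota_0$. For distinct $j_1,\ldots,j_p\in\bn$, in any order, define
$$\mu_{j_1\ldots j_p}:X^{\otimes_Np}\to L^2(M)\,,\qquad b_1\otimes\cdots\otimes b_p\mapsto\beta_{j_1}(b_1)\cdots\beta_{j_p}(b_p)\,.$$
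By \eqref{commsq}, the expectation of $\beta_{j_1}(b)$ onto $M_{L\cup\{j_2,\ldots,j_p\}}$ is $E_L(b)$. Induction on $p$ then shows that these maps are isometries of $N$-bimodules. We write $\lambda(b)$ for the left action of $b\in B$ on the first tensor factor. For a bimodule map $R$ of $X\otimes_NX$, we write $R_i$ for its action on the factors $i$ and $i+1$.

\begin{thm}\label{YB}
For a tracial spreadable process, the sequence $(D_n)$ is non-decreasing. If $\liminf_nD_n/n=0$, there is a unique unitary bimodule map $R$ of $X\otimes_NX$ such that $\mu_{ts}=\mu_{st}R$ for all $s<t$. Moreover:
\begin{itemize}
\item[(i)] $R_1R_2R_1=R_2R_1R_2$;
\item[(ii)] for $0\leq j\leq p$, the isometry $\mu_{01\ldots p}$ sends $1\otimes\cdots\otimes1$ to $\xi$ and intertwines
$$R_j\cdots R_1\,\lambda(\iota_0(a))\,R_1^*\cdots R_j^*\qquad\text{with}\qquad\iota_j(a)\,;$$
\item[(iii)] the process is exchangeable if and only if $R^2=1$.
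\end{itemize}
\end{thm}

The key point is that any failure of ordered products to span must be paid for by an increase of the index.

\begin{lem}\label{increment}
Let $F<s<t$ with $|F|=n$, and let $Y$ be the closed span of $M_{F\cup t}M_{F\cup s}$ in $L^2(M)$. Then $D_{n+1}\geq D_n$. If $D_n<\infty$, every contraction $x\in M_{F\cup\{s,t\}}$ satisfies
$${\rm dist}(x,Y)^2\leq D_{n+1}-D_n\,.$$
\end{lem}

\begin{proof}
Put $P=M_{F\cup s}$. By \eqref{commsq}, multiplication identifies the right $P$-module $L^2(M_{F\cup t})\otimes_{M_F}L^2(P)$ with $Y$. Hence $\dim_PY=D_n$. On the other hand, $Y$ is a submodule of $L^2(M_{F\cup\{s,t\}})$, which has dimension $D_{n+1}$. If $D_n<\infty$, its orthogonal complement $Y'$ there has dimension $D_{n+1}-D_n$. Let $T:L^2(P)\to Y'$ send $y$ to the projection of $xy$ onto $Y'$. This is a contractive module map with $\|T1\|={\rm dist}(x,Y)$, and \eqref{dimbound} applies.
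\end{proof}

\begin{proof}[Proof of Theorem \ref{YB}]
Monotonicity is contained in Lemma \ref{increment}. If $\liminf D_n/n=0$, then all $D_n$ are finite and $\liminf(D_{n+1}-D_n)=0$.

Let $s<t$ in $\bn$, let $F_0\subset L$ be finite, and let $x\in M_{F_0\cup\{s,t\}}$. Apply Lemma \ref{increment} to larger and larger sets $F$ with $F_0\subset F\subset L$. We find that $x$ lies in the closed span of $M_{L\cup t}M_{L\cup s}$. Thus the range of $\mu_{ts}$ is $L^2(M_{L\cup\{s,t\}})$. Taking adjoints, so is the range of $\mu_{st}$. It follows that $R=\mu_{st}^*\mu_{ts}$ is the unique unitary with $\mu_{ts}=\mu_{st}R$. Applying a suitable $\alpha_g$ shows that it does not depend on the pair $s<t$.

Multiplication by bounded elements is continuous on $L^2(M)$, so this identity can be used inside longer products:
\begin{equation}\label{exchange}
\mu_{\ldots ts\ldots}=\mu_{\ldots st\ldots}R_i\qquad\text{if } s<t \text{ occupy the places } i,\ i+1\,.
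\end{equation}
Sorting the string $210$ in the two possible ways gives
$$\mu_{012}R_1R_2R_1=\mu_{210}=\mu_{012}R_2R_1R_2\,,$$
whence (i). Next, let $\mu'$ be the isometry attached to the string obtained from $01\ldots p$ by moving $j$ to the front. Then $\beta_j(b)\mu'=\mu'\lambda(b)$, while \eqref{exchange} gives $\mu'=\mu_{01\ldots p}R_j\cdots R_1$. This proves (ii).

If $R^2=1$, then \eqref{exchange} holds for $s>t$ as well. The argument for (ii) now applies to any string $j_0\ldots j_p$ of distinct indices, and shows that the distribution of $(\iota_{j_0},\ldots,\iota_{j_p})$ does not depend on the string. So the process is exchangeable.

Conversely, if the process is exchangeable, the transposition of $0$ and $1$ induces an involutive automorphism $\theta$ of $M$. We claim that $\theta=\beta_1$ on $B$. Let $x\in M_{F\cup0}$ with $F\subset L$ finite, and approximate it in $L^2(M)$ by a polynomial $y$ in the variables indexed by a finite set $S$. After applying an element of $\Gamma_{F\cup0}$, which fixes $x$, we may suppose $S\cap(0,1]=\emptyset$. Choose $g\in\Gamma$ which fixes $L$ and $S\setminus\{0\}$ pointwise and sends $0$ to $1$. Then $\theta(y)=\alpha_g(y)$ and $\alpha_g(x)=\beta_1(x)$, which proves the claim. Hence $\theta$ exchanges $\mu_{01}$ and $\mu_{10}$, and
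$$\mu_{01}=\theta\mu_{10}=\theta\mu_{01}R=\mu_{10}R=\mu_{01}R^2\,.$$
\end{proof}

For small index the Yang--Baxter operator has no room to be anything but involutive.

\begin{cor}\label{golden}
Suppose that $N$ is a ${\rm II}_1$ factor and $\sup_nD_n<(3+\sqrt5)/2$. Then the process is exchangeable.
\end{cor}

\begin{proof}
The module $X$ is the closure of the increasing union of the modules $L^2(M_{F\cup0})\otimes_{M_F}L^2(N)$, with $F\subset L$ finite. Hence $\dim_NX=\sup D_n$. Each non-zero central summand of $B$ contributes at least $1$ to this dimension. So $B$ is a finite sum of factors, and their indices over $N$ add up to less than $(3+\sqrt5)/2$.

By \cite{J}, an index below $(3+\sqrt5)/2$ equals $1$ or $2$, and an inclusion of index $2$ is a crossed product by $\bz_2$. Thus $B$ is $N$, $N\oplus N$ or $N\rtimes\bz_2$. In the first case $R=1$. In the other two, $B=N+Nu$, where $u=u^*$, $E_L(u)=0$, $E_L(u^2)=1$, and $u$ implements an automorphism of $N$ whose square is the identity.

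By its definition, $R$ exchanges $1\otimes b$ and $b\otimes1$. The orthogonal complement of these vectors is $\overline{Nu}\otimes_N\overline{Nu}\cong L^2(N)$. This bimodule is irreducible, so $R$ acts on it as a scalar $c$. With $u_j=\beta_j(u)$ we get $u_1u_0=c\,u_0u_1$, and hence $u_1u_0^2=c^2u_0^2u_1$. Applying $E_{L\cup1}$ gives $c^2=1$. Therefore $R^2=1$.
\end{proof}

\subsection{Examples}
We first note that the hypothesis of Theorem \ref{YB} can be checked without computing the local algebras. Suppose that, for all $j\leq p$, the algebra $C^*(\iota_i(\ga):i\leq p)$ is generated by at most $d$ elements as a right module over $C^*(\iota_i(\ga):i\leq p,\ i\neq j)$. Then $L^2(M)$ is the closure of an increasing union of right $M_{\bq\setminus\{0\}}$-modules with at most $d$ generators, so it has dimension at most $d$. By \eqref{commsq}, it contains a submodule of dimension $D_n$ for each $n$. Hence $D_n\leq d$.

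\begin{example}
Let $\ga$ be finite-dimensional and $G$-graded, with a faithful invariant trace $\om$. For the product state on $\bigotimes_v^\bn\ga$ we have $D_n=\dim\ga$, and
$$R(a\otimes b)=\overline{v(\partial b,\partial a)}\ b\otimes a$$
for homogeneous $a,b\in\ga$. Thus $R^2$ multiplies $a\otimes b$ by $\overline{v(\partial a,\partial b)v(\partial b,\partial a)}$. This is the obstruction to exchangeability found in \cite{ADR}. Taking $\ga=C^*(\bz_3)$ with a non-trivial bicharacter gives a non-exchangeable process with $D_n=3$.
\end{example}

\begin{example}
The growth condition is sharp. Consider the von Neumann algebra of the group of finitary permutations of $\bq\cup\{*\}$, with its canonical trace. Let $\ga=C^*(\bz_2)$, and let $\iota_j$ send the generator to the transposition $(*\,j)$. Then $M_F$ is the group algebra of the permutations of $F\cup\{*\}$, so that $D_n=n+2$.

The range of $\mu_{01}$ is spanned by permutations which do not send $0$ to $1$. The range of $\mu_{10}$ contains $(*\,1)(*\,0)$, which does. Hence there is no operator $R$ as in Theorem \ref{YB}. Mixing the canonical trace, with weight $\delta$, with the trivial character gives the same conclusion with $D_n=\delta(n+1)+1$. So for no $\delta>0$ is the condition $\limsup D_n/n\leq\delta$ sufficient.
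\end{example}

\appendix
\section{}

We record the elementary computation behind Lemmas \ref{squares} and \ref{move}.

\begin{lem}\label{average}
Let $(y_s)$ be vectors indexed by a totally ordered set, with $\|y_s\|^2=\nu$ for all $s$ and $\langle y_s,y_t\rangle=c$ for all $s<t$. Let $A<A'$ be sets with $h$ elements each, and let $\bar y_A,\bar y_{A'}$ be the corresponding averages. Then
$$\|\bar y_A-\bar y_{A'}\|^2=\frac2h(\nu-\re c)\leq\frac{4\nu}h$$
and
$$\frac1h\sum_{s\in A}\|y_s-\bar y_A\|^2=\Big(1-\frac1h\Big)(\nu-\re c)\,.$$
\end{lem}

\begin{proof}
Both averages have squared norm $\re c+(\nu-\re c)/h$, and their inner product is $c$. This gives the first formula, since $|c|\leq\nu$. The left-hand side of the second equals $\nu-\|\bar y_A\|^2$.
\end{proof}

\end{document}
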